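# Heat kernels of Schrödinger operators with inverse square potentials: two-sided bounds with the exact Gaussian factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\mathbb R^N$, $N\ge2$, with $|V(x)|\le K|x|^{-2}$. If $H\ge0$, we prove that the heat kernel of $H$ is comparable to the free heat kernel itself whenever $|x||y|\ge t$, with constants depending only on $N$ and $K$. For a class of potentials that need not be radial, we determine the kernel up to multiplicative constants for all $t,x,y$. This class contains every potential considered by Ishige, Kabeya and Ouhabaz, including the critical and supercritical cases excluded from their heat kernel theorems.

## 1. Introduction

Let $N\ge2$ and $\Omega=\mathbb R^N\setminus\{0\}$. Throughout, $V$ is a real Borel function with
$$|V(x)|\le K|x|^{-2},\qquad K\ge1. \tag{1}$$
When the form $Q(\phi)=\int(|\nabla\phi|^2+V\phi^2)$ is bounded below on $C_c^\infty(\Omega)$, we write $H$ for the Friedrichs extension of $-\Delta+V$ and $p_t(x,y)$ for the kernel of $P_t=e^{-tH}$. Put
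$$g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t},$$
$$\lambda_*=-\frac{(N-2)^2}{4},\qquad A^\pm(\lambda)=-\frac{N-2}2\pm\sqrt{\lambda-\lambda_*}.$$
The notation $f\asymp g$ means $cg\le f\le Cg$. It never allows a change of constant inside an exponential. We write $B_r$ for the ball of radius $r$ about $0$.

### Previous results

Ishige, Kabeya and Ouhabaz [IKO] consider continuous radial potentials with $r^2V(r)\to\lambda_1$ at $0$ and $r^2V(r)\to\lambda_2$ at $\infty$, at a power rate, where $\lambda_1,\lambda_2\ge\lambda_*$. We call these *IKO potentials*. If $H\ge0$, there is a positive radial solution of $HU=0$ with $U(r)\sim r^{A^+(\lambda_1)}$ at $0$. They prove
$$p_t(x,y)\le Ct^{-N/2}\,\frac{U(|x|\wedge\sqrt t)\,U(|y|\wedge\sqrt t)}{U(\sqrt t)^2}\,e^{-|x-y|^2/Ct}, \tag{2}$$
assuming $A^-(\lambda_2)>-N/2$ when $H$ is critical. If $U^2$ is an $A_2$ weight, they obtain the constant $4+\varepsilon$ in the exponent, and a lower bound with an unspecified constant in the exponent. These estimates remain the input of recent work such as [LYZ].

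The other closest results are the following.

* Two-sided bounds for $V=\lambda|x|^{-2}$ and related homogeneous operators are in [MS, MT, MNS].
* The stability theory of Grigor'yan and Saloff-Coste [GS], applied to Schrödinger operators in [G, GMS], gives two-sided bounds under a volume condition weaker than $A_2$.
* Chen and Wang [CW] give two-sided bounds for certain bounded decaying potentials, including some with negative spectrum.
* For critical operators, the limit of $p_t(x,y)$ as $t\to\infty$ with $x,y$ fixed is known [P].

All these two-sided bounds have different exponential constants on the two sides, so the ratio of the upper bound to the lower bound is unbounded. The estimate $p_t(x,y)\asymp g_t(x-y)$ is known under integrability conditions on $V$ [Z, BDS], but these exclude inverse square behaviour.

### New results

The first result needs no structure beyond (1).

**Theorem 1.** *Let $H\ge0$, $0<\varepsilon\le1$ and $z=|x||y|/t$. Then*
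$$p_t(x,y)\asymp g_t(x-y)\qquad\text{for }z\ge\varepsilon, \tag{3}$$
*with constants depending only on $N,K,\varepsilon$. Moreover, for $z\ge2$,*
$$\left|\frac{p_t(x,y)}{g_t(x-y)}-1\right|\le C(N,K)\begin{cases}z^{-1/2},&N\ge3,\\ z^{-1/2}\log z,&N=2.\end{cases} \tag{4}$$

For a positive solution $U$ of $HU=0$ in $\Omega$ with $U(e_1)=1$, put
$$u(r)=U(re_1),\qquad m(r)=r^Nu(r)^2,\qquad M(r)=\int_0^r m(s)\frac{ds}s .$$
We call $U$ a *profile* if $\int_0^1 s\,ds/m(s)=\infty$. Every $H\ge0$ has a profile (Lemma 8), and the function in (2), once normalised, is one. Consider two conditions.

* **(R)** $M(r)\le Cm(r)$ for all $r>0$.
* **(T)** $M(r)\le Cm(r)$ for $r\le1$, and for some $\delta\in(0,1)$ we have $m(r')/m(r)\le C(r'/r)^{2-\delta}$ whenever $1\le r\le r'$.

The length scale that replaces $\sqrt t$ in (2) is
$$\rho=\rho(t,x,y)=\frac{t}{\max\{|x|,|y|,\sqrt t\}}.$$

**Theorem 2.** *Let $H\ge0$ have profile $U$, and write $a=|x|\wedge\rho$, $b=|y|\wedge\rho$.*

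*(i) The estimate*
$$p_t(x,y)\asymp g_t(x-y)\,\frac{u(a)u(b)}{u(\rho)^2} \tag{5}$$
*holds for all $t>0$ and $x,y\in\Omega$ if and only if (R) holds.*

*(ii) Assume (T). Put $v(r)=u(r)$ for $r\le1$ and $v(r)=r^{2-N}/u(r)$ for $r\ge1$. Then, for all $t>0$ and $x,y\in\Omega$,*
$$p_t(x,y)\asymp g_t(x-y)\left[\frac{\rho^Nu(a)u(b)}{M(\rho)}+\frac{v(a)v(b)}{v(\rho)^2}\right]. \tag{6}$$

For example, for $V=\lambda|x|^{-2}$ with $\lambda\ge\lambda_*$, estimate (5) reads
$$p_t(x,y)\asymp\Big(1\wedge\frac{|x||y|}{t}\Big)^{A^+(\lambda)}\,t^{-N/2}e^{-|x-y|^2/4t}. \tag{7}$$

To treat negative spectrum, define for $\kappa>0$
$$Z_\kappa(r,t)=\tfrac12e^{\kappa^2t-\kappa r}\operatorname{erfc}\Big(\frac{r-2\kappa t}{2\sqrt t}\Big).$$

**Theorem 3.** *Let $\inf\sigma(H)=-\kappa^2<0$. Suppose there is a bounded $W\ge0$, compactly supported in $\Omega$, such that $\tilde H=H+W$ is nonnegative and has a profile $\tilde U$ satisfying (R). Let $\tilde p$ be the heat kernel of $\tilde H$, which is estimated by (5). Put*
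$$\rho_0=\tfrac1{10}\|W\|_\infty^{-1/2},\qquad \theta(x)=\tilde u(|x|\wedge1)\,(1+|x|)^{-(N-1)/2}.$$
*Then, for all $t>0$ and $x,y\in\Omega$,*
$$p_t(x,y)\asymp\tilde p_t(x,y)+\mathbf 1_{\{\rho>\rho_0\}}\,\theta(x)\theta(y)\,Z_\kappa(|x|+|y|,t).$$

The next theorem verifies these hypotheses directly from the potential.

**Theorem 4.** *Assume (1). Suppose that $r^2V(r\omega)$ converges uniformly on $\mathbb S^{N-1}$ to $q_1(\omega)$ as $r\to0$ and to $q_2(\omega)$ as $r\to\infty$. Let $\lambda_i$ be the lowest eigenvalue of $-\Delta_{\mathbb S^{N-1}}+q_i$.*

*(i) If $H\ge0$, then every profile satisfies (R) or (T).*

*(ii) Suppose $\lambda_1,\lambda_2\ge\lambda_*$, and that the rate of convergence is $o(|\log r|^{-2})$ at any end where $\lambda_i=\lambda_*$. Then $Q$ is bounded below, and either $H\ge0$ or Theorem 3 applies.*

Thus the kernel is determined up to constants for **every** IKO potential. When $H\ge0$, [IKO, Theorem 1.1] gives $u(r)\asymp r^{A^+(\lambda_1)}$ for $r\le1$, and the second column below.

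| Case | $u(r)$ for $r\ge1$ | Estimate |
|---|---|---|
| subcritical, $\lambda_2>\lambda_*$ | $r^{A^+(\lambda_2)}$ | (5) |
| subcritical, $\lambda_2=\lambda_*$ | $r^{1-N/2}\log(1+r)$ | (5) |
| critical, $A^-(\lambda_2)>-N/2$ | $r^{A^-(\lambda_2)}$ | (5) |
| critical, $A^-(\lambda_2)=-N/2$ | $r^{-N/2}$ | (6), with $M(r)\asymp\log(1+r)$ for $r\ge1$ |
| critical, $A^-(\lambda_2)<-N/2$ | $r^{A^-(\lambda_2)}$ | (6), with $M(r)\asymp1$ for $r\ge1$ |

These results contain (2). Under (T), the right side of (6) is at most a constant times that of (5), because $M\ge cm$ and $v/u$ is increasing up to a constant. Replacing $\rho$ by $\sqrt t$ in (5) costs at most a power of $2+|x-y|/\sqrt t$. Hence (2) holds for every IKO potential with $H\ge0$, with $4+\varepsilon$ in the exponent.

To my knowledge, Theorem 1, the exact Gaussian form of (5) (even in the case (7)), estimate (6), and Theorem 3 are new. The part of (5) with $|x|,|y|\le\sqrt t$ follows from the method of [GS] and is not claimed as new. If $H\ge0$ satisfies neither (R) nor (T), only Theorem 1 is asserted.

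## 2. Standard facts

Assume $H\ge-E$ with $E\ge0$. The kernel $p$ is the increasing limit of the Dirichlet kernels $p^{(j)}$ of $\Omega_j=\{1/j<|x|<j\}$. It is positive, symmetric and continuous, and it solves $(\partial_t+H)p=0$ in $\Omega$. Since points are polar, the Feynman–Kac formula gives
$$p_t(x,y)=g_t(x-y)\,\mathbb E\exp\Big(-\int_0^tV(X_s)\,ds\Big), \tag{8}$$
where $X$ is the Brownian bridge from $x$ to $y$ of duration $t$. Brownian motion always has generator $\Delta$.

If $\tilde H=H+W$ with $W\ge0$ bounded, then
$$\tilde p_t\le p_t\le e^{t\|W\|_\infty}\tilde p_t,\qquad P_t-\tilde P_t=\int_0^t\tilde P_sWP_{t-s}\,ds=\int_0^tP_{t-s}W\tilde P_s\,ds. \tag{9}$$

Condition (1) is scale invariant and annuli are connected. The classical local theory for bounded potentials therefore gives the following facts.

**(F1)** A positive solution of $HU=0$ in $\Omega$ is $C^1$, satisfies $|\nabla U(x)|\le CU(x)/|x|$, and satisfies $U(x)\asymp U(x')$ for $|x|\le|x'|\le2|x|$.

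**(F2)** Let $w\ge0$ solve $(\partial_s+H)w=0$ in $\Omega\times(0,\infty)$. Then $w(\xi,s)\le C_Lw(\xi',s')$ whenever $|\xi|,|\xi'|\in[r/L,Lr]$, $s\ge r^2/L$ and $r^2/L\le s'-s\le Lr^2$.

**(F3)** If $|x|\le|\eta|/2$, then $p_s(x,\eta)\le Cp_{s+|\eta|^2}(x,\eta)$ for all $s>0$. This is Harnack's inequality for $p^{(j)}_s(x,\cdot)$, extended by zero to $s\le0$ away from $x$, followed by $j\to\infty$.

**(F4)** If $|x|,|y|\ge r$ and $s\ge r^2$, then $p_s(x,y)\le Cr^{-N}e^{Es}$. Indeed, the local $L^2$–$L^\infty$ estimate and $\|P_\tau\|_{2\to2}\le e^{E\tau}$ give $\|p_{s/2}(x,\cdot)\|_2\le Cr^{-N/2}e^{Es/2}$, and the semigroup property gives the claim.

## 3. Barriers

Put $n=(N-1)/2$, $K_1=K+|n(n-1)|$ and $\Gamma_s(r)=(4\pi s)^{-1/2}e^{-r^2/4s}$. Completing the square shows that $Z=Z_\kappa$ satisfies
$$Z(r,s)=\int_0^\infty\Gamma_s(r+h)e^{\kappa h}\,dh .$$
Hence $Z_s=Z_{rr}$ and $-Z_r=\Gamma_s(r)+\kappa Z\ge\kappa Z$. For $r\ge0$ we also have
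$$Z(r,s)\le e^{\kappa^2s}\le2Z(0,s),\qquad Z(r,s)\le\kappa^{-1}\Gamma_s(r)\quad\text{if }r\ge4\kappa s. \tag{10}$$

**Lemma 5.** *Let $\kappa R\ge K_1$ and $\Theta>0$. All solutions below are solutions of $(\partial_s+H)w=0$ for $s>0$, continuous up to $|\xi|=R$.*

*(a) Let $\ell\ge-R$. Let $w$ be a pointwise limit of solutions $w_j$ in $\{R<|\xi|<j\}$ that vanish continuously at $s=0$ and at $|\xi|=j$. If $w_j\le\Theta Z(R+\ell,s)$ on $|\xi|=R$, then*
$$w(\xi,s)\le2\Theta\,(R/|\xi|)^nZ(|\xi|+\ell,s).$$

*(b) Let $\ell\ge0$, and let $w\ge0$ be a solution in $\{|\xi|>R\}$. If $w\ge\Theta Z(R+\ell,s)$ on $|\xi|=R$, then*
$$w(\xi,s)\ge\tfrac12\Theta\,(R/|\xi|)^nZ(|\xi|+\ell,s).$$

*Proof.* With $r=|\xi|$ and $Z=Z(r+\ell,s)$, a direct computation gives
$$r^n(\partial_s+H)\big(r^{-n}f(r)Z\big)=-2f'Z_r-f''Z+\Big(V+\frac{n(n-1)}{r^2}\Big)fZ .$$
Take $f_+=2-R/r$ or $f_-=1+R/r$. Both lie in $[1,2]$ for $r\ge R$, so the last term has modulus at most $2K_1Z/r^2$. The sum of the first two terms is at least $2\kappa RZ/r^2$ for $f_+$, and at most $-2\kappa RZ/r^2$ for $f_-$. So $f_+$ gives a supersolution and $f_-$ gives a subsolution.

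Since $V$ is bounded on $\{|\xi|\ge R\}$, both claims follow from the maximum principle. In (b) we use that the subsolution vanishes at $s=0$ and tends to zero at spatial infinity, uniformly for bounded $s$. ∎

The next lemma turns a bound on one sphere, with no Gaussian factor, into a bound with the exact Gaussian factor.

**Lemma 6.** *Let $L\ge1$, $|y|\ge\sqrt t$, $\varrho=t/|y|$ and $|x|\le L\varrho$. Put $\Lambda=\max\{2L,8K_1\}$ and $R=\Lambda\varrho$. Suppose that*
$$p_s(x,\eta)\le\Theta\varrho^{-N}e^{s/(64\varrho^2)}\qquad\text{for }|\eta|=R,\ s\ge R^2 .$$
*Then $p_t(x,y)\le C(N,K,L)\,\Theta\,g_t(x-y)$.*

*Proof.* Since $|x||y|\le Lt$ and $|x|^2\le L^2t$, we have $g_t(x-y)\asymp g_t(y)$.

Suppose $|y|\le2R$. Then $|y|\asymp\varrho$, $\varrho^2\le t\le R^2$ and $g_t(y)\asymp\varrho^{-N}$. By (F2), $p_t(x,y)\le Cp_{2R^2}(x,Re_1)\le C\Theta\varrho^{-N}$.

Suppose $|y|>2R$, and put $\kappa=1/(8\varrho)$, so that $\kappa R\ge K_1$. By (F3) and (10),
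$$p_s(x,\eta)\le C\Theta\varrho^{-N}Z_\kappa(0,s)\qquad\text{for }|\eta|=R\text{ and all }s>0.$$
Apply Lemma 5(a) to $w_j=p^{(j)}_s(x,\cdot)$ with $\ell=-R$. Since $|y|-R\ge|y|/2=4\kappa t$, (10) gives
$$p_t(x,y)\le C\Theta\varrho^{-N}\Big(\frac R{|y|}\Big)^n\varrho\,t^{-1/2}e^{-(|y|-R)^2/4t}.$$
Here $R/|y|=\Lambda\varrho^2/t$ and $R|y|/t=\Lambda$. The powers of $\varrho$ cancel, and the right side is at most $C\Theta g_t(y)$. ∎

## 4. Proof of Theorem 1

For later use we prove slightly more. If only $H\ge-E$, the lower bound in (3) still holds, and the upper bound holds provided $100E\rho^2\le1$.

**Time inversion.** Fix $y$, and put $\hat y=y/|y|$ and $h(t,x)=p_t(x,y)/g_t(x-y)$. The bridge in (8) has the classical representation
$$X_s=\frac{t-s}{|y|}\,Y_\sigma,\qquad \sigma=\frac{|y|^2s}{t(t-s)},\qquad Y_\sigma=\frac{|y|}t\,x+\sigma\hat y+\beta_\sigma ,$$
where $\beta$ is a Brownian motion started at $0$. (Compare means and covariances.) Then
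$$|Y_0|=z,\qquad |Y_\sigma|=\frac{|X_s||y|}{t-s},\qquad \frac{ds}{|X_s|^2}=\frac{d\sigma}{|Y_\sigma|^2}. \tag{11}$$

The component $Y\cdot\hat y$ is a one-dimensional Brownian motion with unit drift. Its Green function is
$$\int_0^\infty\Gamma_\sigma(r-\sigma)\,d\sigma=e^{(r-|r|)/2}\le1. \tag{12}$$
So, from every starting point, $J_L=\int_0^\infty(L\vee|Y_\sigma|)^{-2}d\sigma$ satisfies
$$\mathbb EJ_L\le\int_{\mathbb R}(L\vee|r|)^{-2}dr=4/L. \tag{13}$$

**Lower bound.** Let $G(\xi)=\int_0^\infty g_\sigma(\xi+\sigma\hat y)\,d\sigma$. Then $G(Y_\sigma)$ is a nonnegative supermartingale. Since $N\ge2$, Fatou's lemma gives $G(\xi)\to\infty$ as $\xi\to0$.

The function $G$ is bounded on $\{|\xi|\ge\varepsilon\}$. Indeed, for $\sigma\le\varepsilon/2$ we have $|\xi+\sigma\hat y|\ge\varepsilon/2$, and by (12) the integral over $\sigma\ge\varepsilon/2$ is at most $(2\pi\varepsilon)^{-n}$.

By the maximal inequality there is $\ell=\ell(N,\varepsilon)>0$ such that $\mathbb P(\inf|Y|\le\ell)\le1/4$ whenever $z\ge\varepsilon$. By (13), $\mathbb P(J_\ell>16/\ell)\le1/4$. Now (1), (8) and (11) give $h(t,x)\ge\frac12e^{-16K/\ell}$.

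**Upper bound.** By symmetry, assume $|x|\le|y|$. If $|y|\le\sqrt t$, then $|x|\ge\varepsilon\sqrt t$ and (F4) suffices.

Let $|y|\ge\sqrt t$ and $L=8K$. For $0<t'\le t$, the length $\varrho'=t'/|y|$ is at most $\rho$, so $100E\varrho'^2\le1$. Lemma 6 and (F4), with $r=\varepsilon\varrho'$, therefore give
$$h(t',x')\le C\qquad\text{if }0<t'\le t\text{ and }\varepsilon\le|x'||y|/t'\le L. \tag{14}$$
This settles the case $z\le L$.

For $z>L$, let $\tau$ be the first $s<t$ with $|X_s||y|=L(t-s)$, and let $\tau=t$ if there is none. By the strong Markov property of the bridge, (11) and (14),
$$h(t,x)=\mathbb E\Big[e^{-\int_0^\tau V(X_s)ds}\big(\mathbf 1_{\tau=t}+\mathbf 1_{\tau<t}\,h(t-\tau,X_\tau)\big)\Big]\le C\,\mathbb Ee^{KJ_L}.$$
By (13), $\mathbb E[KJ_L]\le1/2$ from every starting point. Khasminskii's lemma gives $\mathbb Ee^{KJ_L}\le2$. This proves (3).

**Proof of (4).** Let $H\ge0$ and $z\ge2$, and define $\tau$ as above with $L=1$. With $I_s=\int_s^tV(X_{s'})\,ds'$, we have
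$$e^{-I_0}-1=(e^{-I_\tau}-1)-\int_0^\tau V(X_s)e^{-I_s}\,ds .$$
The Markov property, (3) and (11) give
$$|h(t,x)-1|\le C\,\mathbb P(\tau<t)+C\,\mathbb EJ_1\le C\,\mathbb EJ_1.$$
The last step uses that $\mathbb EJ_1\ge c$ when $Y$ starts on the unit sphere.

For $\sigma\le z/2$, the fourth moment of $\beta_\sigma$ gives
$$\mathbb E(1\vee|Y_\sigma|)^{-2}\le16z^{-2}+\mathbb P(|\beta_\sigma|>z/4)\le Cz^{-2}.$$
These times contribute at most $C/z$ to $\mathbb EJ_1$.

For $\sigma\ge z/2$, the component of $Y_\sigma$ orthogonal to $\hat y$ is $\beta^\perp_{z/2}$ plus an independent shift, and it is independent of $Y\cdot\hat y$. Removing the shift can only increase the mean of a radially nonincreasing function, by Anderson's inequality. By (12), these times contribute at most
$$\mathbb E\int_{\mathbb R}\frac{dr}{1\vee(r^2+|\beta^\perp_{z/2}|^2)}\le C\,\mathbb E\frac1{1+|\beta^\perp_{z/2}|}.$$
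Since $\beta^\perp$ has dimension $N-1$, this is $O(z^{-1/2})$ for $N\ge3$ and $O(z^{-1/2}\log z)$ for $N=2$. ∎

## 5. Reduction to the region $|x|,|y|\le\sqrt t$

Let $F(r;a,b)>0$ be defined for $0<a,b\le r$. Call $F$ *moderate* if it is symmetric in $a,b$, if $F(r;r,r)\asymp1$, and if it changes by a bounded factor when each argument changes by a factor of at most 2.

**Proposition 7.** *Let $H\ge-E$, let $F$ be moderate, and suppose that*
$$cF(\sqrt t;|x|,|y|)\le t^{N/2}p_t(x,y)\le Ce^{Et}F(\sqrt t;|x|,|y|)\qquad\text{whenever }|x|,|y|\le\sqrt t.$$
*Then*
$$p_t(x,y)\asymp g_t(x-y)\,F(\rho;|x|\wedge\rho,|y|\wedge\rho)\qquad\text{whenever }100E\rho^2\le1 .$$

*Proof.* We may assume $|x|\le|y|$ and $|y|>\sqrt t$, so that $\rho=t/|y|<\sqrt t$. If $|x|>\rho/2$, the claim is (3), in the form proved in Section 4. So let $|x|\le\rho/2$, and put $F_0=F(\rho;|x|,\rho)$.

For the upper bound, take $R$ from Lemma 6 with $L=1$. For $|\eta|=R$ and $s\ge R^2$, moderation gives
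$$p_s(x,\eta)\le C\rho^{-N}F_0\,(s/\rho^2)^Ce^{Es}\le C\rho^{-N}F_0\,e^{s/(64\rho^2)} .$$
Lemma 6 now gives the upper bound.

For the lower bound, let $s=\rho^2/2\le t/2$ and $\rho/2\le|\eta|\le\sqrt s$. By hypothesis, $p_s(x,\eta)\ge c\rho^{-N}F_0$. Also $|\eta||y|\ge t/2$, and
$$\frac{|y-\eta|^2}{t-s}\le\frac{|y|^2+3t}{t-s}\le\frac{|y|^2}t+7 .$$
The lower bound in (3) therefore gives $p_{t-s}(\eta,y)\ge cg_t(y)\ge c'g_t(x-y)$. Integrating $p_s(x,\eta)p_{t-s}(\eta,y)$ over these $\eta$ finishes the proof. ∎

## 6. Profiles and the proof of Theorem 2(i)

For a positive solution $U$, let $d\mu=U^2dx$. By (F1), $U(x)\asymp u(|x|)$, $\mu(B_r)\asymp M(r)$, $M\ge cm$ and $M(2r)\le CM(r)$. The Cauchy–Schwarz inequality along rays gives, for locally Lipschitz $f$,
$$\min_{|\omega|=1}|f(r_2\omega)-f(r_1\omega)|^2\le C\int_{r_1}^{r_2}\frac{s\,ds}{m(s)}\int_{r_1<|x|<r_2}|\nabla f|^2d\mu. \tag{15}$$

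**Lemma 8.** *Every $H\ge0$ has a profile. Every profile $U$ has the following properties.*

*(a) There are Lipschitz functions $0\le\chi_j\le1$, vanishing near $0$ and equal to $1$ outside $B_{1/j}$, with $\int|\nabla\chi_j|^2d\mu\to0$.*

*(b) If $U_1\in C^1(\Omega)$ is positive and $HU_1=0$ in $B_1\setminus\{0\}$, then $U_1\ge cU$ there.*

*Proof.* By strict domain monotonicity, the first Dirichlet eigenvalue of $H$ in $\Omega_j$ is positive. So there is a positive solution $U^{(j)}$ in $\Omega_j$ that vanishes on the inner sphere and has $U^{(j)}(e_1)=1$. By Harnack's inequality and elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $U$.

The quotient $f_j=U^{(j)}/U$ solves $\operatorname{div}(U^2\nabla f_j)=0$. Hence, along the subsequence,
$$\int_{1/j<|x|<1}|\nabla f_j|^2d\mu=\int_{|x|=1}U^2f_j\,\partial_rf_j\longrightarrow0 .$$
Since $f_j=0$ on $|x|=1/j$ and $f_j\to1$ on $|x|=1$, (15) shows that $U$ is a profile.

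For (a), let $\chi_j$ increase from $0$ to $1$ on $\varepsilon_j\le|x|\le1/j$, proportionally to $\int_{\varepsilon_j}^{|x|}s\,ds/m$. Its energy is at most $C(\int_{\varepsilon_j}^{1/j}s\,ds/m)^{-1}$, which tends to $0$ if the $\varepsilon_j$ are small enough.

For (b), put $f=U_1/U$, $c=\min_{|x|=1}f$ and $\phi=(c-f)_+$. Testing $\operatorname{div}(U^2\nabla f)=0$ with $\chi_j^2\phi$ gives
$$\int_{B_1}\chi_j^2|\nabla\phi|^2d\mu\le4c^2\int|\nabla\chi_j|^2d\mu\to0.$$
Hence $\phi=0$ in $B_1\setminus\{0\}$. ∎

Suppose $M(1)<\infty$, as holds under (R) and under (T). For Lipschitz $f$ with compact support in $\Omega$,
$$Q(Uf)=\int|\nabla f|^2d\mu, \tag{16}$$
and such functions $Uf$ form a form core for $H$. Approximating $f$ by $\chi_jf$ shows that $Uf$ lies in the form domain, and that (16) holds, for all Lipschitz $f$ with compact support in $\mathbb R^N$.

The closure of (16) is therefore a regular strongly local Dirichlet form on $L^2(\mathbb R^N,\mu)$. Its intrinsic metric is the Euclidean one, and its heat kernel is $p_t(x,y)/(U(x)U(y))$.

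**Lemma 9.** *Under (R), for every $L\ge1$,*
$$p_t(x,y)\asymp\frac{U(x)U(y)}{m(\sqrt t)}\qquad\text{for }|x|,|y|\le L\sqrt t .$$

*Proof.* We use Sturm's theorem [S]. For a regular strongly local Dirichlet form whose intrinsic metric is complete and induces the topology, volume doubling and the scale invariant Poincaré inequality imply two-sided Gaussian bounds. In particular, the kernel is comparable to $1/\mu(B(x,\sqrt t))$ at distances at most $2L\sqrt t$. In a geodesic space it suffices to prove the Poincaré inequality with a fixed dilate of the ball on the right side [HK]. Following [GS], we check the hypotheses on balls far from $0$ and on balls centred at $0$.

First, $\mu(B(x,r))\asymp r^Nu(|x|+r)^2$. For $r\le|x|/2$ this is (F1). Otherwise $B(x,r)$ lies in $B_{3r}$ and contains a ball of radius $r/4$ outside $B_{r/2}$, so it follows from (R) and (F1). This gives doubling.

For $r\le|x|/2$, the weight is comparable to a constant on $B(x,r)$, so the Poincaré inequality holds there. In the remaining case $B(x,r)\subset B_{3r}\subset B(x,5r)$. It thus suffices to treat centred balls $B_R$.

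Let $f$ be Lipschitz, with spherical mean $\bar f(r)$. The Poincaré inequality on spheres gives
$$\int_{B_R}|f-\bar f(|x|)|^2d\mu\le CR^2\int_{B_R}|\nabla f|^2d\mu.$$
For $\psi=\bar f-\bar f(R)$, integration by parts and (R) give
$$\int_0^R\psi^2m\,\frac{dr}r=-2\int_0^RM\psi\psi'\,dr\le C\int_0^R|\psi|\,|r\psi'|\,m\,\frac{dr}r .$$
By Cauchy–Schwarz, the left side is at most $CR^2\int_{B_R}|\nabla f|^2d\mu$. Together these give the Poincaré inequality on $B_R$. ∎

**Proof of Theorem 2(i).** Under (R), apply Lemma 9 and Proposition 7 with $E=0$ and $F(r;a,b)=u(a)u(b)/u(r)^2$.

Conversely, assume (5). The maximum principle on $\Omega_j$ gives $P_tU\le U$. So, for $|x|\le\sqrt t$,
$$U(x)\ge\int_{B_{\sqrt t}}p_t(x,y)U(y)\,dy\ge c\,U(x)\frac{M(\sqrt t)}{m(\sqrt t)} .$$
This is (R). ∎

## 7. Proof of Theorem 2(ii)

Assume (T). Let $\mathcal A=\{1<|x|<2\}$ and $\tilde H=H+\mathbf 1_{\mathcal A}$, and let $\tilde U$ be a profile of $\tilde H$. We estimate $\tilde p$ by Lemma 9 and recover $p$ from (9). Estimating the kernel on a central compact set first, with the help of the resolvent, is in the spirit of [GIS].

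Put $\gamma=v/u$. Thus $\gamma=1$ on $(0,1]$ and $\gamma(r)=r^2/m(r)$ for $r\ge1$. By (T),
$$\gamma(r')/\gamma(r)\ge c(r'/r)^\delta\qquad(1\le r\le r'). \tag{17}$$

**Lemma 10.** *We have $\tilde u\asymp v$, and $\tilde U$ satisfies (R).*

*Proof.* The quotient $f=\tilde U/U$ solves $\operatorname{div}(U^2\nabla f)=\mathbf 1_{\mathcal A}U^2f$. Lemma 8(b), applied to $H$ and to $\tilde H$, gives $f\asymp1$ on $B_1\setminus\{0\}$. Testing with $\chi_j^2f$ shows that $\int_{B_1}|\nabla f|^2d\mu<\infty$.

The flux $J(r)=\int_{|x|=r}U^2\partial_rf$ therefore satisfies
$$J(1)=\int_{B_1}\nabla f\cdot\nabla\chi_j\,d\mu\to0.$$
So $J(1)=0$, and $J(r)=\int_{\mathcal A}f\,d\mu>0$ for all $r\ge2$.

Fix $r>2$ and put $f_*=\min_{|x|=r}f$. By (F1), $f\asymp f_*$ and $|\nabla f|\le Cf_*/r$ on $|x|=r$. Thus $J(r)\le Cf_*m(r)/r^2$, that is, $f_*\ge c\gamma(r)$.

For the reverse inequality, test the equation on $\{2<|x|<r\}$ with $\phi=(f_*-f)_+$:
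$$\int_{2<|x|<r}|\nabla\phi|^2d\mu=\int_{|x|=2}\phi\,U^2\partial_rf\le Cf_* .$$
By (15) and (17),
$$\Big(f_*-\max_{|x|=2}f\Big)_+^2\le Cf_*\int_2^r\gamma(s)\frac{ds}s\le Cf_*\gamma(r).$$
Hence $f_*\le C\gamma(r)$, which proves $\tilde u\asymp v$.

Finally, $\tilde m\asymp m$ on $(0,1]$ and $\tilde m(r)\asymp r^2\gamma(r)$ on $[1,\infty)$. So (T) and (17) give (R) for $\tilde U$. ∎

By Lemma 9, for each fixed $L$,
$$\tilde p_t(x,y)\asymp U(x)U(y)\frac{\gamma(|x|)\gamma(|y|)}{t\,\gamma(\sqrt t)}\qquad(t\ge1/L,\ \ |x|,|y|\le L\sqrt t). \tag{18}$$
Put $D(t)=M(\sqrt t)$. Integrating (T) and using $m\le CM$, we get
$$D(t)/D(s)\le C(t/s)^{1-\delta/2}\qquad(1\le s\le t). \tag{19}$$
We will show that
$$p_t(x,y)\asymp\tilde p_t(x,y)+\frac{U(x)U(y)}{D(t)}\qquad(|x|,|y|\le\sqrt t). \tag{20}$$
Given (20), Lemmas 9 and 10 verify the hypothesis of Proposition 7, with $E=0$ and $F$ the bracket in (6). This $F$ is moderate, so (6) follows.

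For $t\le8$, (20) follows from (9), Lemma 9 and $M\asymp m$ on bounded intervals. For larger $t$, put
$$w(x,s)=P_s\mathbf 1_{\mathcal A}(x),\qquad\tilde w(x,s)=\tilde P_s\mathbf 1_{\mathcal A}(x),\qquad k(s)=\langle\mathbf 1_{\mathcal A},P_s\mathbf 1_{\mathcal A}\rangle .$$
Since $H\ge0$, the function $k$ is nonincreasing.

**Step 1.** *For $t\ge2$ and $|x|\le2\sqrt t$,*
$$\int_0^{t/2}\tilde w(x,s)\,ds\asymp U(x),\qquad \tilde w(x,s)\le\frac{CU(x)}t\quad(t/2\le s\le t). \tag{21}$$

The second bound follows from (17) and (18).

For the first, note that $\tilde HU=\mathbf 1_{\mathcal A}U$. The maximum principle on $\Omega_j$ then gives $\int_0^t\tilde P_s(\mathbf 1_{\mathcal A}U)\,ds\le U$, which yields the upper bound. For the lower bound, put $r=|x|\vee1$. By (18), $\tilde w(x,s)\asymp U(x)/r^2$ for $s\in[r^2/16,r^2/8]\subset(0,t/2]$.

**Step 2.** *We have $k(t)\asymp1/D(t\vee1)$ for all $t>0$.*

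This is clear for bounded $t$. For $\xi\in\mathcal A$ and $s\ge1$, integrating (18) over $\sqrt s/2<|y|<\sqrt s$ gives $\tilde P_sU(\xi)\ge c\,m(\sqrt s)/s$. By $P_tU\le U$ and (9),
$$\int_{\mathcal A}U\ge\int_1^t\!\!\int_{\mathcal A}w(\xi,t-s)\,\tilde P_sU(\xi)\,d\xi\,ds\ge c\,k(t)\int_1^tm(\sqrt s)\frac{ds}s .$$
The last integral equals $2(D(t)-D(1))$, so the upper bound follows. Together with (19), it gives
$$\int_0^{\varepsilon t}k(s)\,ds\le C\varepsilon^{\delta/2}\frac t{D(t)}\qquad(t\ge1,\ 0<\varepsilon\le1). \tag{22}$$

For the lower bound, let $t\ge1$ and $\phi=U\min\{1,(3-|x|/\sqrt t)_+\}$. By Cauchy–Schwarz and (16),
$$\int_0^\infty e^{-s/t}k(s)\,ds=\big\langle\mathbf 1_{\mathcal A},(H+t^{-1})^{-1}\mathbf 1_{\mathcal A}\big\rangle\ge\frac{\langle\mathbf 1_{\mathcal A},\phi\rangle^2}{Q(\phi)+t^{-1}\|\phi\|_2^2}\ge\frac{ct}{D(t)} .$$
By (22) and monotonicity, the left side is at most $C\varepsilon^{\delta/2}t/D(t)+t\,k(\varepsilon t)$. For a small fixed $\varepsilon$ we get $k(\varepsilon t)\ge c/D(t)$. By (19), this is the lower bound.

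**Step 3.** *For $t\ge2$ and $|y|\le2\sqrt t$,*
$$w(y,t)\asymp\frac{U(y)}{D(t)},\qquad\int_0^tw(y,s)\,ds\le\frac{CtU(y)}{D(t)}. \tag{23}$$

Let $\xi\in\mathcal A$. By Step 2 and (F2), $w(\xi,s)\asymp1/D(s)$ for $s\ge1$. Also $w(\xi,s)\le CP_sU(\xi)\le C$. Hence $w(\xi,s)\le Ck(s)$ for all $s>0$. By (9),
$$w(y,t)=\tilde w(y,t)+\int_0^t\!\!\int_{\mathcal A}\tilde p_s(y,\xi)\,w(\xi,t-s)\,d\xi\,ds .$$
By (21), the part with $s<t/2$ is comparable to $U(y)/D(t)$. By (21), (22) and (19), the remaining terms are at most
$$\frac{CU(y)}t\Big(1+\frac t{D(t)}\Big)\le \frac{CU(y)}{D(t)}.$$
This proves the first estimate. Integrating the same identity in time gives
$$\int_0^tw(y,s)\,ds\le\Big(1+C\int_0^tk(s)\,ds\Big)\int_0^t\tilde w(y,s)\,ds,$$
which proves the second.

**Step 4.** Let $t\ge8$ and $|x|,|y|\le\sqrt t$. For $\xi\in\mathcal A$ and $t/2\le s\le t$, (F2) gives
$$c\,w(y,s-1)\le p_s(\xi,y)\le Cw(y,s+1).$$
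So $p_s(\xi,y)\asymp U(y)/D(t)$ by (23). By (9),
$$p_t(x,y)-\tilde p_t(x,y)=\int_0^t\!\!\int_{\mathcal A}\tilde p_s(x,\xi)\,p_{t-s}(\xi,y)\,d\xi\,ds .$$
By (21), the part with $s<t/2$ is comparable to $U(x)U(y)/D(t)$. By (21) and (23), the part with $s>t/2$ is at most
$$\frac{CU(x)}t\int_0^tw(y,s)\,ds\le\frac{CU(x)U(y)}{D(t)}.$$
This proves (20), and with it Theorem 2(ii). ∎

## 8. Proof of Theorem 3

Let $E=\|W\|_\infty$. By (9) and Lemma 9, Proposition 7 applies with $F=\tilde u(a)\tilde u(b)/\tilde u(r)^2$. Together with (5) for $\tilde H$, it gives $p_t\asymp\tilde p_t$ for $\rho\le\rho_0$.

Now let $\rho>\rho_0$. Then $t>t_0:=\rho_0^2$ and $|x|+|y|\le2t/\rho_0$. Write $Z=Z_\kappa$. Fix $R\ge\max\{1,\rho_0,K_1/\kappa\}$ with $\operatorname{supp}W\subset B_R$.

**Bounded shifts.** The function $\log Z$ is Lipschitz on the convex set
$$\{(r,s):\ s\ge t_0/2,\ 0\le r\le4s/\rho_0\}.$$
Indeed, on this set $\zeta=(r-2\kappa s)/(2\sqrt s)$ satisfies $|\zeta|\le C\sqrt s$ and $|\nabla\zeta|\le C/\sqrt s$, while $|(\log\operatorname{erfc})'(\zeta)|\le C(1+|\zeta|)$. So bounded shifts of the arguments within this set change $Z$ by a bounded factor.

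**Both points in $\overline{B_{2R}}$.** We claim that
$$p_s(x,y)\asymp\theta(x)\theta(y)e^{\kappa^2s}\qquad(|x|,|y|\le2R,\ s\ge t_0/2). \tag{24}$$
Put $t_1=t_0/4$. By (9) and Lemma 9,
$$\|p_{t_1}(x,\cdot)\|_2^2=p_{2t_1}(x,x)\le C\theta(x)^2,\qquad p_{t_1}(x,\cdot)\ge c\,\theta(x)\mathbf 1_{\mathcal A}.$$
Write $p_s(x,y)=\langle p_{t_1}(x,\cdot),P_{s-2t_1}p_{t_1}(y,\cdot)\rangle$. The upper bound follows from $\|P_s\|_{2\to2}=e^{\kappa^2s}$.

By Rellich's theorem, $W$ is form compact relative to $\tilde H\ge0$. So $-\kappa^2$ is an eigenvalue of $H$, and its eigenfunction is positive. Hence $\langle\mathbf 1_{\mathcal A},P_s\mathbf 1_{\mathcal A}\rangle\ge ce^{\kappa^2s}$, which gives the lower bound.

Since $Z(|x|+|y|,t)\asymp Z(0,t)\asymp e^{\kappa^2t}$ and $\tilde p\le p$, the theorem holds in this case. By symmetry, it remains to treat $|y|\ge2R$.

**The case $|x|\le R$.** By (24) and (F3), for $|\eta|=2R$ and all $s>0$,
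$$p_s(x,\eta)\le C\theta(x)e^{\kappa^2s},\qquad p_{s+t_0/2}(x,\eta)\ge c\,\theta(x)e^{\kappa^2s}.$$
Use (10), and apply Lemma 5 in the variable $y$ with radius $2R$. Take $\ell=-2R$ in (a) and $\ell=0$ in (b). For all $s>0$ we get
$$\begin{aligned}p_s(x,y)&\le C\theta(x)\theta(y)Z(|y|-2R,s),\\ p_{s+t_0/2}(x,y)&\ge c\,\theta(x)\theta(y)Z(|y|,s).\end{aligned} \tag{25}$$

**The case $|x|\ge R$.** The functions $p^{(j)}_s(\cdot,y)-\tilde p^{(j)}_s(\cdot,y)$ are solutions in $\{R<|x|<j\}$, because $W=0$ there. They vanish continuously at $s=0$, by Duhamel's formula, since $x$ and $y$ stay away from $\operatorname{supp}W$. On $|x|=R$ they satisfy the upper bound in (25).

Apply Lemma 5(a) to these functions in the variable $x$, with $\ell=|y|-3R$. Apply Lemma 5(b) to $p_{s+t_0/2}(\cdot,y)$ with $\ell=|y|$, using that $Z$ decreases in $r$. This gives
$$\begin{aligned}p_s(x,y)-\tilde p_s(x,y)&\le C\theta(x)\theta(y)Z(|x|+|y|-3R,s),\\ p_{s+t_0/2}(x,y)&\ge c\,\theta(x)\theta(y)Z(|x|+|y|,s).\end{aligned}\tag{26}$$

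In (25) and (26), take $s=t$ in the upper bounds and $s=t-t_0/2$ in the lower bounds. Remove the bounded shifts and use $p\ge\tilde p$. This proves the theorem. ∎

## 9. Proof of Theorem 4

Let $\phi_i$ be the principal eigenfunction of $-\Delta_{\mathbb S^{N-1}}+q_i$. It is continuous and strictly positive.

**(i)** Work near the end with index $i$, and put $\bar u(r)=\int U(r\omega)\phi_i(\omega)\,d\omega$. By (F1), $\bar u\asymp u$. Integrating $HU=0$ against $\phi_i$ and using $U>0$ gives, for almost every $r$,
$$r^2\bar u''+(N-1)r\bar u'=\int\big(\lambda_i+r^2V-q_i\big)U\phi_i\,d\omega=(\lambda_i+o(1))\,\bar u .$$
The function $\zeta=r\bar u'/\bar u$ is locally Lipschitz, is bounded by (F1), and satisfies
$$\frac{d\zeta}{d\log r}=\lambda_i-\zeta^2-(N-2)\zeta+o(1).$$
Close to the end, a level that is not a root of this quadratic can be crossed in only one direction. Hence $\zeta$ converges.

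So near each end $m$ is comparable to $\bar m=r^N\bar u^2$, and $r\bar m'/\bar m$ converges to a limit $d_i$. At the origin, the profile condition forces $d_1\ge2$, and therefore $M\le Cm$ on $(0,1]$. At infinity, $d_2>0$ gives (R) and $d_2<2$ gives (T). At least one of these inequalities holds.

**(ii)** Near the end with index $i$, the function $f_i=r^{1-N/2}|\log r|^{1/2}\phi_i(\omega)$ satisfies
$$\frac{r^2(-\Delta+V)f_i}{f_i}=\lambda_i-\lambda_*+\frac1{4\log^2r}+r^2V-q_i\ge0 .$$
Using radial cutoffs, join $f_1$ and $f_2$ to obtain a positive function $f$ on $\Omega$ with $\Delta f$ locally bounded. Then $W=\big((\Delta f-Vf)/f\big)_+$ is bounded and compactly supported in $\Omega$, and $(-\Delta+V+W)f\ge0$. The ground state representation gives $H+W\ge0$. In particular, $Q$ is bounded below.

By (i), a profile of $H+W$ satisfies (R) or (T). In the second case, replace $W$ by $W+\mathbf 1_{\mathcal A}$ and use Lemma 10. In either case we obtain a function $W$ as required in Theorem 3. ∎
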